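# NONLINEAR FILTERING AT FOLDS: THE CUBIC LAW OF OPTIMAL NOISE REDUCTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Gaussian measurement noise can be removed from a chaotic signal whose dynamics has a fold. For almost every chaotic logistic map, and for an open set of Lozi attractors, the least possible mean squared error at noise amplitude $\sigma$ is $(K+o(1))\sigma^3$, with an explicit constant $K$. A model-free filter based on local means comes arbitrarily close to this limit with a record of length polynomial in $1/\sigma$. Filters with a fixed window stay at order $\sigma^2$, and filters that return an exact orbit lose at least a constant factor.

## 1. INTRODUCTION

A chaotic signal cannot be separated from measurement noise by its spectrum. Unlike the noise, however, it obeys an equation such as
$$x_{n+1}=F(x_n,x_{n-1}). \tag{1}$$
Locally projective filters fit the manifold that this equation defines in delay space and move the data towards it [2,3]. Kantz and Schreiber [1] describe such a scheme and report that it lowers the rms error of an Ikeda series by a factor of 1.7. They do not determine how large this factor can be made.

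Later theory answers the question only in part. Lalley and Nobel [4,5] showed that small bounded noise can be removed completely from expansive systems. They also showed that homoclinic pairs prevent this for Gaussian noise, but gave no size for the remaining error. Recent manifold fitting brings the data within $O(\sigma^2)$ of a manifold [6], but leaves the noise along it, so that the mean squared error is still of order $\sigma^2$. Shadowing methods [7,8] use long stretches of the dynamics and are known to run into trouble at folds.

In this paper we find the smallest possible error, including its constant, for a class of systems with folds. We also give a filter that approaches it without knowing $F$. Its gain in rms amplitude is about $(K\sigma)^{-1/2}$, which is unbounded as $\sigma\to0$. We first describe the filter and prove the error law under geometric hypotheses. We then verify the hypotheses for logistic and Lozi maps.

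## 2. METHOD

Let $(x_n)_{n\in\mathbb Z}$ be a stationary signal with $|x_n|\le B$. We observe $y_n=x_n+\sigma\eta_n$, where the $\eta_n$ are independent standard Gaussians, independent of $x$. Put
$$M(\sigma)=\mathbb E\,\mathrm{Var}(x_0\mid y),\qquad M_L(\sigma)=\mathbb E\,\mathrm{Var}(x_0\mid y_{-L},\dots,y_L).$$
No filter has a mean squared error below $M(\sigma)$, even if it knows the dynamics and the invariant measure. Constants $C,c>0$ may change from line to line.

**The filter.** Form the delay vectors $\mathbf y_n=(y_{n-L},\dots,y_{n+L})$, $1\le n\le N$, in dimension $m=2L+1$. Choose $0<\alpha\le1$ and put $h=\alpha\sigma$. Add independent Gaussian noise of variance $h^2$ to each coordinate of $\mathbf y_n$. Call the result $\mathbf v_n$ and its central coordinate $v_n$. With $G(\mathbf u)=e^{-|\mathbf u|^2/2h^2}$, compute
$$\bar y_n=\frac{\sum_{j=1}^N y_j\,G(\mathbf y_j-\mathbf v_n)}{\sum_{j=1}^N G(\mathbf y_j-\mathbf v_n)},\qquad \hat x_n=v_n+(1+\alpha^{-2})(\bar y_n-v_n), \tag{2}$$
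and clip $\hat x_n$ to $[-B,B]$. Thus each point is moved towards its local mean and then past it by a definite factor. Apart from $\alpha$ and $L$, only $\sigma$ and $B$ are needed.

**Folds.** Let $\Omega$ be a shift-invariant set of sequences bounded by $B$ that contains $x$ almost surely. We call its elements orbits. The fold is placed at zero, and $s_n$ is the sign of $x_n$, with $\operatorname{sign}0=+$. We assume the following.

**(H1)** For some $\theta<1$ and all $n$, two orbits whose signs agree for $|j|\le n$ differ at time 0 by at most $C\theta^n$.

**(H2)** For some $\beta>0$, all $\epsilon>0$ and all $j\ne0$,
$$P(|x_0|\le\epsilon)\le C\epsilon,\qquad P(|x_0|\le\epsilon,\ |x_j|\le\epsilon)\le C\epsilon^{1+\beta}.$$

By (H1) the signs determine the orbit. If reversing $s_0$ alone gives the signs of another orbit, we call that orbit the *partner* of $x$. Label the two as $x^\pm$ according to $s_0$, and put
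$$\Delta=x_0^+-x_0^-,\qquad p=x_0^+/\Delta,\qquad w=(x^+-x^-)/\Delta .$$
Also let $p^*=P(s_0=+\mid s_j,\ j\neq0)$. The norm $\|w\|$ is that of $\ell^2(\mathbb Z)$. It is at least 1 because $w_0=1$.

**(H3)** Under the measures $\epsilon^{-1}P$ restricted to $\{|x_0|\le\epsilon\}$, as $\epsilon\to0$:

- the mass of the orbits that have no partner with $w\in\ell^2$ tends to zero;
- $p^*-p\to0$ in measure;
- the law of $(x_0/\epsilon,p,w)$ converges weakly to $dt\otimes\nu$, where $dt$ is Lebesgue measure on $[-1,1]$ and $\nu$ is a finite nonzero measure on $[\delta,1-\delta]\times\ell^2$ for some $\delta>0$.

For the estimate with finite records we also need:

**(H4)** The signal obeys (1) with $F$ Lipschitz. For Lipschitz $\phi$, the variance of $N^{-1}\sum_{n=1}^N\phi(x_n,x_{n-1})$ is at most $C(\sup|\phi|+\operatorname{Lip}\phi)^2/N$.

**The error law.** A sign is in doubt with probability of order $\sigma$, and a wrong decision costs a squared error of order $\sigma^2$. The constant comes from the choice between an orbit and its partner.

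Let $\varphi_\pm$ be normal densities with unit variance and means $\pm d/2$, and let $q=p\varphi_+/(p\varphi_++(1-p)\varphi_-)$. Define
$$\psi_+=\int(1-q)^2\varphi_+,\qquad \psi_-=\int q^2\varphi_-,$$
$$\psi=p\psi_++(1-p)\psi_-,\qquad \bar\psi=\int\min\{p\varphi_+,(1-p)\varphi_-\}.$$
These are functions of $(p,d)$. For two hypotheses with prior $p$, $\psi$ is the mean of the posterior variance $q(1-q)$, and $\bar\psi$ is the least probability of a wrong decision. Since $\int\sqrt{\varphi_+\varphi_-}=e^{-d^2/8}$,
$$\psi<\bar\psi\le e^{-d^2/8}\quad(0<p<1),\qquad \psi_\pm\le\delta^{-1/2}e^{-d^2/8}\quad(\delta\le p\le1-\delta). \tag{3}$$
Put
$$\kappa(p)=\int_0^\infty u^2\psi(p,u)\,du,\qquad K=\int\frac{\kappa(p)}{\|w\|}\,d\nu(p,w). \tag{4}$$
Define $\bar\kappa$ and $\bar K$ in the same way from $\bar\psi$. Then $0<K<\bar K<\infty$.

**Theorem 1.** *Assume (H1)–(H3), and let $\sigma\to0$.*

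*(a) $M(\sigma)=(K+o(1))\sigma^3$. There is $A_0\ge1$ such that the same holds for $M_L(\sigma)$ whenever $L\ge A_0\log(1/\sigma)$.*

*(b) Every measurable filter that commutes with the shift and returns an element of $\Omega$ has mean squared error at least $(\bar K-o(1))\sigma^3$.*

**Theorem 2.** *Assume (H1)–(H4). Fix $\alpha$ and $A\ge A_0$, and take $L=\lceil A\log(1/\sigma)\rceil$. There is $C_1$ such that, for $N\ge\sigma^{-C_1}$ and every $1\le n\le N$, the filter (2) satisfies*
$$\mathbb E(\hat x_n-x_n)^2=(K+o(1))(1+\alpha^2)^{3/2}\sigma^3 .$$

An upper bound on $M$ holds much more generally, with no assumption of hyperbolicity.

**Theorem 3.** *Let $x$ be any bounded stationary signal. Take a finite Borel partition of a delay space of fixed dimension, and let $\xi_n$ label the cell containing the clean delay vector $\mathbf x_n$. Suppose that $(\xi_n)_{n\in\mathbb Z}$ determines $x_0$ almost surely. Suppose also that, for some $\chi>0$, $\mathbf x_0$ lies within $\epsilon$ of a cell boundary with probability $O(\epsilon^\chi)$. Then $M(\sigma)=O(\sigma^{2+\chi})$.*

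## 3. ERROR ANALYSIS

We use (H3) with $\epsilon=T\sigma$ for fixed $T$. In the limit, $u=\Delta/\sigma$ is related to $t=x_0/\sigma$ by $t=pu$ for $t>0$ and by $t=-(1-p)u$ for $t<0$. Hence $u$ is distributed as $du$, and the two signs have weights $p$ and $1-p$. We also put $k=\lceil4\log\sigma/\log\theta\rceil$, so that $\theta^k\le\sigma^4$.

**Lower bound in Theorem 1(a).** Fix $J$ and $T$. Let $\mathcal F$ be the event that $x$ has a partner, that $\Delta<T\sigma$ and $\|w\|<T$, and that $|x^\pm_j|>T\sigma$ for $0<|j|\le2J$. This event depends only on the signs $s_j$, $j\ne0$. Its translates $\mathcal F_j$ to the times $|j|\le J$ are disjoint.

On $\mathcal F_j$, reveal all signs except $s_j$ to the filter. Two candidate orbits remain, and only the component of $y$ along their difference is informative. By stationarity,
$$M(\sigma)\ge\sum_{|j|\le J}\mathbb E\big[\mathrm{Var}(x_0\mid y,\ s_i,\ i\ne j);\mathcal F_j\big]
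=\mathbb E\Big[\Delta^2\sum_{|j|\le J}w_j^2\ \psi\big(p^*,\Delta\|w\|/\sigma\big);\mathcal F\Big]. \tag{5}$$

If the conditions on $\Delta$ and $w$ hold but the one on $x_j^\pm$ fails, then $|x_0|$ and $|x_j|$ are both at most $(T+T^2)\sigma$. By (H2) this has probability $o(\sigma)$. Therefore (H3) gives
$$\liminf_{\sigma\to0}\frac{M(\sigma)}{\sigma^3}\ge\int_{\|w\|<T}d\nu\int_0^Tu^2\sum_{|j|\le J}w_j^2\ \psi(p,u\|w\|)\,du .$$
The right side increases to $K$ as $J,T\to\infty$.

**Proof of Theorem 1(b).** We may assume that the output $\hat x$ has mean squared error $O(\sigma^3)$. Choose $c>0$ with $(1-c)(1+\beta)>1$, and put $\epsilon=\sigma^{1-c}$. The following two events have probability $o(\sigma)$:

- $|\hat x_j-x_j|>\epsilon$ for some $|j|\le2k$, by Chebyshev's inequality;
- $|x_0|\le T\sigma$ and $|x_j|\le\epsilon$ for some $0<|j|\le2k$, by (H2).

On $\mathcal F$ and outside these events, $\hat x$ has the true signs at $0<|j|\le2k$. If its sign at 0 is wrong, (H1) places it within $C\sigma^4$ of the partner for $|j|\le J$. Given the other signs of $x$, a wrong sign at 0 has probability at least $\bar\psi(p^*,\Delta\|w\|/\sigma)$.

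The squared distance between $x$ and its partner is at most $T^4\sigma^2$ on $\mathcal F$, so the excluded events cost $o(\sigma^3)$. The error is thus at least the right side of (5) with $\bar\psi$ in place of $\psi$, minus $o(\sigma^3)$. The same limits give $\bar K$.

**Upper bound in Theorem 1(a).** We construct an auxiliary estimate of $x_0$ from $y_{-3k},\dots,y_{3k}$ that uses the dynamics. Put $R=\sigma\log(1/\sigma)$, and call a time $j$ *doubtful* if $|y_j|\le R$.

Outside an event of probability $o(\sigma^3)$, all noise values in the window have modulus at most $R$. Then $y_j$ has the true sign unless $j$ is doubtful, and $|x_j|\le2R$ if it is. Outputs are clipped to $[-B,B]$, so the exceptional event is negligible.

For each finite word of signs that occurs in $\Omega$, select one orbit carrying it. Apply the first of the following rules that fits.

1. If no time in $[-k,k]$ is doubtful, return the central value of the orbit selected for the observed signs there. The error is $O(\sigma^4)$.
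2. If at least two times in $[-3k,3k]$ are doubtful, return $y_0$. By (H2) this contributes $O(k^2R^{3+\beta})=o(\sigma^3)$.
3. Otherwise there is a single doubtful time $j$, and $|j|\le k$. Let $z^\pm$ be the orbits selected for the observed signs at $0<|i-j|\le2k$ and the sign $\pm$ at $j$. If only one exists, return its value at 0. If both exist, let $\tilde p$ be $z_j^+/(z_j^+-z_j^-)$ clipped to $[\delta,1-\delta]$. Compute the posterior weight $q$ of $z^+$ against $z^-$ from the prior $\tilde p$ and the data $y_{j-k},\dots,y_{j+k}$. Return the value at 0 of $z=qz^++(1-q)z^-$.

Sum over $j$ and shift the doubtful time to 0. Rule 3 then contributes at most
$$\mathbb E\Big[\sum_{|i|\le k}(z_i-x_i)^2;\ |x_0|\le2R\Big],$$
where $z^\pm$ are now selected using the true signs. In particular they do not depend on the noise.

By (H1), the candidate $z^{s_0}$ is within $C\sigma^4$ of $x$ on $[-k,k]$. If it is the only candidate, the error is negligible. Otherwise let $D$ be the Euclidean distance between $z^+$ and $z^-$ on $[-k,k]$. Replacing $x$ by $z^{s_0}$ in the data changes the log-odds of $q$ by $O(k\sigma^2)$. The expected sum of squares given $x$ is therefore
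$$(1+o(1))\,D^2\psi_{s_0}(\tilde p,D/\sigma)+O(k\sigma^4), \tag{6}$$
uniformly in $x$.

The candidates have opposite signs at 0, so $D\ge|x_0|-C\sigma^4$. By (3), the first term of (6) is at most $C\sigma^2e^{-x_0^2/20\sigma^2}$. By (H2), its contribution from $|x_0|>T\sigma$ is at most $\sigma^3$ times a quantity that vanishes as $T\to\infty$.

On $|x_0|\le T\sigma$, the same bound and (H3) let us discard the orbits without a partner. For the others, $z^\pm$ lie within $C\sigma^4$ of $x^\pm$ on $[-k,k]$. Since $w$ is tight in $\ell^2$, both $\tilde p-p$ and $(D-\Delta\|w\|)/\sigma$ tend to zero in measure. Letting $\sigma\to0$ and then $T\to\infty$ gives
$$\limsup_{\sigma\to0}\frac{M_{3k}(\sigma)}{\sigma^3}\le\int d\nu\int_0^\infty u^2\|w\|^2\,\big[p\psi_++(1-p)\psi_-\big](p,u\|w\|)\,du=K .$$
As $M\le M_L\le M_{3k}$ for $L\ge3k$, Theorem 1 follows. ∎

**Proof of Theorem 2.** Put $\tau^2=\sigma^2+h^2$ and $c_h=(2\pi h^2)^{-m/2}$. For a vector $\mathbf v$ with central coordinate $v$, define
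$$g(\mathbf v)=\mathbb E\,G(\mathbf y_0-\mathbf v),\qquad g_1(\mathbf v)=\mathbb E\,(y_0-v)G(\mathbf y_0-\mathbf v).$$
Let $\hat g,\hat g_1$ be the corresponding time averages, so that $\bar y_n-v_n=(\hat g_1/\hat g)(\mathbf v_n)$.

The vector $\mathbf v_n$ is a clean delay vector plus Gaussian noise of variance $\tau^2$, and its density is $c_hg$. Differentiating this density in the central coordinate gives Tweedie's formula [12]:
$$\mathbb E[x_n\mid\mathbf v_n]=v_n+\tau^2\,\partial_v\log g(\mathbf v_n)=v_n+(1+\alpha^{-2})\,(g_1/g)(\mathbf v_n). \tag{7}$$
This estimate has error $M_L(\tau)$. It remains to compare it with (2). Below, $c_1$ and $c_2$ depend only on $\alpha$, $A$ and the system.

Let $U$ be the set of points within $6\tau\sqrt m$ of a clean delay vector. As $m\ge\log(1/\sigma)$,
$$P(\mathbf v_n\notin U)\le2^{m/2}e^{-9m}\le\sigma^8 .$$
Clean delay vectors are $C^m$-Lipschitz functions of their first two coordinates, so $C^m\sigma^{-2}$ balls of radius $\tau\sqrt m$ cover them. A ball of radius $7\tau\sqrt m$ has volume at most $(C\tau)^m$. Hence
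$$c_h\operatorname{vol}U\le\sigma^{-2}(C/\alpha)^m\le\sigma^{-c_1},\qquad P\big(\mathbf v_n\in U,\ g(\mathbf v_n)\le\sigma^{c_1+8}\big)\le\sigma^8 .$$

Now fix $\mathbf v$. Given $x$, the terms of $\hat g(\mathbf v)$ and $\hat g_1(\mathbf v)$ are bounded by 1 and independent at lags of $m$ or more. Their conditional means are $2/h$-Lipschitz functions of the clean delay vectors. By (H4), both variances are at most $(2m+C^mh^{-2})/N$. Thus
$$\mathbb E\big(|\hat g-g|+|\hat g_1-g_1|\big)(\mathbf v)\le\sigma^{-c_2}N^{-1/2}.$$
Given the whole record, $\mathbf v_n$ has density at most $c_h$, because of the added noise. Integrating over $U$ gives
$$\mathbb E\big[(|\hat g-g|+|\hat g_1-g_1|)(\mathbf v_n);\ \mathbf v_n\in U\big]\le\sigma^{-c_1-c_2}N^{-1/2}.$$

Choose $C_1$ so that the right side is at most $\sigma^{2c_1+32}$. By Markov's inequality, (2) and (7) then differ by $O(\sigma^8)$ outside an event of probability $O(\sigma^8)$. Both estimates are bounded, so the error of (2) is $M_L(\tau)+O(\sigma^4)$. Theorem 1(a), applied at noise level $\tau$, completes the proof. ∎

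**Proof of Theorem 3.** For a bounded random vector in white Gaussian noise of variance $1/\lambda$, the derivative in $\lambda$ of the mutual information is half the total minimum mean squared error [14].

Take two independent observations $y,y'$ of $X=(x_1,\dots,x_n)$, each with noise variance $2\sigma^2$. Together they are equivalent to one observation with variance $\sigma^2$. Since the minimum error decreases with $\lambda$,
$$I(X;y'\mid y)\ge nM(\sigma)/4\sigma^2 .$$
Let $\Xi=(\xi_{1-r},\dots,\xi_{n+r})$. The chain rule and the Gaussian entropy bound give
$$I(X;y'\mid y)\le H(\Xi\mid y)+I(X;y'\mid y,\Xi)\le nH(\xi_0\mid\mathbf y_0)+O(r+1)+\frac{n}{4\sigma^2}\,\mathbb E\,\mathrm{Var}(x_0\mid\xi_{-r},\dots,\xi_r).$$
Divide by $n$, and let $n\to\infty$ and then $r\to\infty$. This yields
$$M(\sigma)\le4\sigma^2H(\xi_0\mid\mathbf y_0).$$

The conditional entropy is at most the mean logarithmic loss of any predictor. Let $D$ and $D_0$ be the distances of $\mathbf y_0$ and $\mathbf x_0$ from the cell boundaries, and put $\varrho=|\mathbf y_0-\mathbf x_0|$. Give the cell of $\mathbf y_0$ probability $1-\frac12e^{-D^2/\sigma^2}$, and share the rest equally among the other cells.

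If that cell is wrong, then $D,D_0\le\varrho$, and the loss is at most $C+\varrho^2/\sigma^2$. If it is right, the loss is at most
$$e^{-D^2/\sigma^2}\le\mathbf 1_{\{D_0\le2\varrho\}}+e^{-D_0^2/4\sigma^2}.$$
The ratio $\varrho/\sigma$ has Gaussian tails and is independent of $D_0$. The boundary hypothesis therefore makes the mean loss $O(\sigma^\chi)$. ∎

## 4. EXAMPLES

**Theorem 4.** *Hypotheses (H1)–(H4) hold in the following cases.*

*(a) The logistic map $x_{n+1}=1-ax_n^2$ with its absolutely continuous invariant measure, for $a=2$ and for almost every $a\in(1,2)$ without an attracting cycle.*

*(b) The Lozi map $x_{n+1}=1-a|x_n|+bx_{n-1}$ with an ergodic SRB measure, for $0<b\le1/4$ and $(2+b)/\sqrt2<a<2-b/2$.*

*In both cases, for each fixed $L$ there is $c_L>0$ such that $M_L(\sigma)\ge c_L\sigma^2$ for small $\sigma$.*

In both proofs we condition on the past signs $s_j$, $j<0$. They confine $x_0$ to an interval $\gamma$, and the whole orbit becomes a function $X(t)$ of $t=x_0\in\gamma$.

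### The logistic map

Write $f(x)=1-ax^2$ and $c_j=f^j(0)$. Let $-B$ be the negative fixed point, and let $\Omega$ consist of all two-sided orbits in $[-B,B]$. On this interval $|f'|\le4$. We use the following published results.

- Parameters without an attracting cycle have positive measure [15]. For almost all of them, $|(f^j)'(1)|$ grows exponentially and $|c_j|$ is bounded below by a negative power of $j$ [16]. Both properties also hold for $a=2$.
- For such maps, the intervals of monotonicity of $f^n$ have length at most $C\theta^n$ with $\theta<1$ [17]. This gives (H1).
- The invariant density lies in $L^{3/2}$ [18], so a set of length $l$ has probability at most $Cl^{1/3}$.
- Correlations of Lipschitz observables decay exponentially, up to a finite period [19]. This gives (H4).

**The interval $\gamma$.** Let $Z_n$ be the closed interval of monotonicity of $f^n$ that contains $x_{-n}$. The intervals $\gamma_n=f^n(Z_n)$ decrease with $n$. Each of their endpoints is either $-B$ or a point $c_j$ for which $0\in Z_j$.

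Since $P(0\in Z_j)\le C\theta^{j/3}$, the last such $j$ has an exponential tail. Hence $\gamma_n$ is eventually equal to a fixed interval $\gamma$. Moreover $d=\operatorname{dist}(0,\partial\gamma)$ satisfies $\mathbb E\,d^{-2}<\infty$.

The inverse branch $X_{-n}(t)$ has positive Schwarzian derivative. Thus $|X_{-n}'|^{-1/2}$ is positive and concave inside $\gamma$, which implies
$$\big|(\log|X'_{-n}|)'(t)\big|\le2/\operatorname{dist}(t,\partial\gamma). \tag{8}$$

The averages of the invariant density over the intervals of monotonicity converge to it in $L^1$. So the law of $x_0$ given $n$ past signs differs from the law with density $|X'_{-n}|/|Z_n|$ by a total variation distance that tends to zero in mean. Now apply martingale convergence along a subsequence. Given all past signs, $x_0$ has a positive density $\rho_\gamma$ inside $\gamma$ whose logarithm obeys the bound (8). No mass lies on $\partial\gamma$, because the endpoints belong to a fixed countable set.

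If $0\in\gamma$ and $|t|\le d/2$, then by (8) both $\rho_\gamma$ and $|X_{-n}'|$ stay within a factor 4 of their values at 0. Therefore
$$\rho_\gamma(t)\le16/d,\qquad |X'_{-n}(t)|\le C\theta^n/d. \tag{9}$$
For every $\gamma$ and $\epsilon$ it follows that
$$P(|x_0|\le\epsilon\mid\text{past signs})\le32\epsilon/d. \tag{10}$$

**Verification of (H2).** The first bound is the mean of (10). For the second we may take $j\ge1$. If $|x_0|\le\epsilon$, then $|x_j-c_j|\le4^j\epsilon$. So the event is empty for small $\epsilon$ and $j\le c\log(1/\epsilon)$.

For larger $j$, consider the event that the interval of monotonicity of $f^j$ containing $x_0$ meets $[-\epsilon,\epsilon]$. It depends only on signs before time $j$ and has probability at most $C(\epsilon+\theta^j)$. Apply (10) at time $j$ and use the Cauchy–Schwarz inequality. The joint probability is at most $C\epsilon(\epsilon+\theta^j)^{1/2}\le C\epsilon^{1+\beta}$.

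**Verification of (H3).** Pasts with $0\notin\gamma$ contribute nothing once $\epsilon<d$. If $0\in\gamma$ and $0<|t|<d$, the partner of $X(t)$ is $X(-t)$, since $f$ is even. Hence $p=1/2$.

The future signs determine $|t|$ and are determined by it, so
$$p^*=\frac{\rho_\gamma(|t|)}{\rho_\gamma(t)+\rho_\gamma(-t)}\to\frac12\qquad(t\to0).$$
By (9), $w$ converges in $\ell^2$ to the sequence with $w_{-n}=X'_{-n}(0)$ for $n\ge0$ and $w_n=0$ for $n>0$. Dominated convergence, justified by (10), gives (H3). The measure $\nu$ is the law of these limits weighted by $\mathbf 1_{\{0\in\gamma\}}\rho_\gamma(0)$.

This measure is not zero. Otherwise the past signs would determine $s_0$, hence all later signs, and hence $x_0$. That contradicts the existence of $\rho_\gamma$.

Equation (4) now reads
$$K=\kappa(\tfrac12)\ \mathbb E\left[\frac{\mathbf 1_{\{0\in\gamma\}}\,\rho_\gamma(0)}{\big(\sum_{n\ge0}X'_{-n}(0)^2\big)^{1/2}}\right].$$
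With $\eta$ a standard Gaussian, the two universal constants are
$$\kappa(\tfrac12)=2\int_0^\infty t^2e^{-t^2/2}\,\mathbb E\operatorname{sech}(t\eta)\,dt\approx1.53,\qquad \bar\kappa(\tfrac12)=\frac{16}{3\sqrt{2\pi}}\approx2.13 .$$
Thus $\bar K/K\approx1.39$, independently of the parameter. For $a=2$ we have $\rho_\gamma(0)=1/\pi$ and $X'_{-n}(0)^2=4^{-n}(1-X_{-n}(0)^2)$. The sum then lies between $9/8$ and $29/24$, so $K\approx0.45$.

### The Lozi map

Let $\Omega$ consist of all bounded two-sided orbits. They solve
$$x_{n+1}+as_nx_n-bx_{n-1}=1. \tag{11}$$
For prescribed signs this is a linear system. It is diagonally dominant, with $\theta=(1+b)/a<1$. Hence it has a unique bounded solution, which is bounded by $B=1/(a-1-b)$. The maximum principle for the difference of two solutions gives (H1).

Let $\lambda$ be the larger root of $\lambda^2-a\lambda+b=0$, and put $\Lambda=a+b/\lambda$. In our parameter range,
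$$\lambda>\sqrt2,\qquad bB<1,\qquad b\Lambda/\lambda^2<1 .$$
Because $bB<1$, there is $\delta_0>0$ such that
$$|x_n|\le\delta_0\ \Longrightarrow\ x_{n+1}>0. \tag{12}$$

The states with given past signs form a maximal straight segment of the unstable manifold, on which $|dx_{-1}/dx_0|\le1/\lambda$. Along it, each forward step multiplies the slope $dx_j/dx_0$ by a factor with modulus in $[\lambda,\Lambda]$.

For these parameters the map has an attractor [21] carrying an SRB measure. Its conditional measures on the unstable segments are normalised length [22,23]. Thus, given the past signs, $x_0$ is uniform on an interval $\gamma$ of positive length $|\gamma|$. Exponential decay of correlations up to a finite period [24,25] gives (H4).

**A growth estimate.** Cut an interval $\gamma'\subset\gamma$ into the pieces on which $s_0,\dots,s_{j-1}$ are constant. Let $W_j(\gamma')$ be the sum of $|dx_j/dx_0|^{-1}$ over these pieces.

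By (12), a piece whose image has length at most $\delta_0$ splits into at most two pieces in the next two steps. Any other piece splits into at most four, and its term in $W_j$ is at most its length divided by $\delta_0$. Hence $W_{j+2}\le(2/\lambda^2)W_j+C|\gamma'|$, and
$$W_j(\gamma')\le C(\theta_1^j+|\gamma'|),\qquad\theta_1=\sqrt2/\lambda<1. \tag{13}$$

Given the past, the inverse length of the interval at time $j$ has mean $W_j(\gamma)/|\gamma|$. Stationarity and Jensen's inequality therefore give
$$\mathbb E\min(T,|\gamma|^{-1})\le\mathbb E\min(T,\ C\theta_1^j|\gamma|^{-1}+C).$$
Letting $j\to\infty$ and then $T\to\infty$ shows that $\mathbb E|\gamma|^{-1}<\infty$.

**Verification of (H2).** The first bound follows at once. Applying (13) to $\gamma\cap[-\epsilon,\epsilon]$ gives, for $j\ge1$,
$$P(|x_0|\le\epsilon,\ |x_j|\le\epsilon)\le C\epsilon(\theta_1^j+\epsilon). \tag{14}$$

For small $j$ we need the probability of a square of side $\epsilon$ in the $(x_0,x_{-1})$ plane. The inverse map is Lipschitz. So any two orbits through the square stay within $\delta_0$ of each other for $n=\lfloor c\log(1/\epsilon)\rfloor$ backward steps.

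By (12), the signs of these orbits cannot be ambiguous at two consecutive times. They therefore show at most $2^{\lceil n/2\rceil}$ words $s_{-n},\dots,s_{-1}$. Given the earlier signs, each word confines $x_{-n}$ to a set of length at most $\epsilon\lambda^{-n}$. The square thus has probability at most $C\epsilon\theta_1^n\le C\epsilon^{1+\beta_1}$ for some $\beta_1>0$.

For each of the $2^j$ words $s_0,\dots,s_{j-1}$, the value $x_j$ is an affine function of $(x_0,x_{-1})$. It satisfies $|\partial x_j/\partial x_0|\le\Lambda^j$ and $|\partial x_j/\partial x_{-1}|\ge b$. So $C(2\Lambda)^j$ squares cover the event in (14), and its probability is at most $C(2\Lambda)^j\epsilon^{1+\beta_1}$. Use this bound when $(2\Lambda)^j\le\epsilon^{-\beta_1/2}$, and use (14) otherwise. This proves (H2).

**Partners.** Let $x^\pm$ solve (11) with $s_0=\pm$ and all other signs unchanged. Their difference is $\Delta w$, where $w_0=1$ and $w$ solves the homogeneous equations at $n\ne0$. The sequence $w$ depends only on the other signs, and $|w_n|\le\theta^{|n|}$. It is a continuous $\ell^2$-valued function of these signs.

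Put $r=w_1-bw_{-1}$. Subtracting the equations at $n=0$ gives $r\Delta+a(x_0^++x_0^-)=0$, that is,
$$x_0^+=p\Delta,\qquad x_0^-=-(1-p)\Delta,\qquad p=\frac{a-r}{2a}.$$
Since $|r|\le a\theta^2$, we have $p\in[\delta,1-\delta]$ with $\delta=(1-\theta^2)/2$. In particular, the solution with $s_0$ reversed has the required sign at time 0.

Put $\vartheta=\max(\theta,b\Lambda/\lambda^2)<1$ and $T=\log(1/\epsilon)$. Define
$$\Gamma=\{|x_0|\le\epsilon,\ \ |x_n|>T\epsilon\vartheta^{|n|}\text{ for all }n\ne0\}.$$
By (H2), the part of $\{|x_0|\le\epsilon\}$ outside $\Gamma$ has probability at most
$$C\sum_{n\ne0}\min\{(T\epsilon)^{1+\beta},\ T\epsilon\vartheta^{|n|}\}=o(\epsilon).$$
On $\Gamma$, for small $\epsilon$, we have $|\Delta w_n|\le\epsilon\theta^{|n|}/\delta<|x_n|$ for $n\ne0$. So the solution with $s_0$ reversed has all the required signs and is a partner.

**The weight $p^*$.** For $n\ge1$ the ratios $\omega_n=w_n/w_{n-1}$ obey
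$$\omega_n=\frac{b}{as_n+\omega_{n+1}},\qquad|\omega_n|\le b/\lambda .$$
Changing the signs from time $n$ onwards therefore changes $p$ by $O((b/\lambda^2)^n)$.

Take two positive points $t,\tilde t$ of the same $\gamma$ whose orbits lie in $\Gamma$, and suppose their signs first differ at time $n$. Then $\Lambda^n|t-\tilde t|\ge T\epsilon\vartheta^n$, and so
$$|p(t)-p(\tilde t)|\le C(\vartheta/\Lambda)^n\le C|t-\tilde t|/(T\epsilon).$$
The partner of $t$ is $t'=-t(1-p)/p$. On this set the map $t\mapsto t'$ is thus injective and Lipschitz, with derivative $-(1-p)/p+O(1/T)$ almost everywhere.

As $x_0$ is uniform on $\gamma$, the conditional odds of $t$ against $t'$ are $1:|dt'/dt|$. Hence $p^*=p+O(1/T)$. Negative $t$ is treated in the same way.

**Verification of (H3).** Pasts for which 0 is an endpoint of $\gamma$ have probability zero. Otherwise they would supply a mass of order $\epsilon$ without partners.

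For almost every past with 0 inside $\gamma$, we have $X_n(0)\ne0$ for all $n\ne0$, since otherwise the second bound in (H2) would fail. Each sign $s_n$, $n\neq0$, is then constant near $t=0$, and $(p,w)$ converges as $t\to0$.

Dominated convergence with the majorant $2|\gamma|^{-1}$ gives (H3). Here $\nu$ is the law of the limit weighted by $\mathbf 1_{\{0\in\gamma\}}|\gamma|^{-1}$. It is nonzero by the argument used for the logistic map.

### Fixed windows

Fix $L$. In both examples there are an interval and a set of pasts of positive probability on which the conditional density of $t$ is bounded below and $(X_{-L}(t),\dots,X_L(t))$ is uniformly Lipschitz.

The values $t$ and $t+\sigma$ then give Gaussian observations whose means differ by $O(\sigma)$. Any test between them errs with probability bounded away from zero. For any estimate of $t$, the two mean squared errors therefore sum to at least $c\sigma^2$. Integrating over $t$ gives $M_L(\sigma)\ge c_L\sigma^2$, which completes the proof of Theorem 4. ∎

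## 5. DISCUSSION

Suppose the manifold has been estimated perfectly. A local projection scheme with a fixed embedding dimension and a fixed number of iterations, as in [1], then acts on a fixed window. On our examples its gain stays bounded as the noise decreases. A window of logarithmic length lowers the error from order $\sigma^2$ to order $\sigma^3$, and nothing lowers it further. Complete projection onto an orbit, which is the aim of shadowing methods [7,8], cannot reach the optimal constant. Near a fold the best estimate lies between two orbits.

Several ingredients have earlier sources. The lower bound is a quantitative form of the homoclinic pair argument of [4,5]. For the full tent map, sign errors are known to limit estimation [9,10]. The exponent 3 can be anticipated from that work, and we claim no priority for it in that case. The filter (2) combines local averaging [4,6,11] with the empirical Bayes formula [12], in the spirit of universal denoising [13]. Conditioning on the past follows [20], and (13) is a growth estimate of the kind used in [23–25]. To our knowledge, the new results are the exact constant, the law for typical smooth folds and for an invertible attractor, its attainment without a model, and the gap for filters that return orbits.

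The results are asymptotic in $\sigma$ and assume white Gaussian noise of known amplitude. We have not optimised the exponent $C_1$, so Theorem 2 makes no claim about short records, and we report no numerical tests. We have also not proved the cubic law for the Hénon map or for the Ikeda map used in [1]. Generating partitions for these maps have been proposed on numerical grounds [26,27]. If they are generating and satisfy the boundary estimate with $\chi=1$, Theorem 3 gives an error $O(\sigma^3)$ for them as well.
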